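\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[Dixmier's problem for pseudo-Weyl algebras]{Dixmier's problem
  for pseudo-Weyl algebras: counterexamples of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dixmier asked whether every endomorphism of the first Weyl algebra
  $A_1$ is surjective. We show that the answer is negative in the
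  class of algebras that share the basic ring-theoretic and
  cohomological invariants of $A_1$. We construct infinitely many
  simple, noetherian, hereditary subalgebras of $A_1$, of
  Gelfand--Kirillov dimension two, whose quotient division ring and
  Hochschild cohomology are isomorphic to those of $A_1$, and which
  have infinite-dimensional families of non-surjective
  endomorphisms. One of them has endomorphisms of every index. The
  results are noncommutative counterparts of the failure of the
  Jacobian conjecture for pseudo-planes. They do not decide the
  question for $A_1$ itself.
\end{abstract}

\maketitle

\section{INTRODUCTION AND STATEMENT OF RESULTS}
\label{sect:intro}
The first of the problems with which Dixmier \cite{Di} closed his 1968
study of the Weyl algebra
\[
A_1=\Cset\langle x,D\rangle,\qquad Dx-xD=1,
\]
asks whether every endomorphism of $A_1$ is an automorphism. An
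algebra is now said to have the \emph{Dixmier property} if all its
injective endomorphisms are surjective. For the $n$-th Weyl algebra
$A_n$ this property implies the Jacobian conjecture in $n$ variables
\cite{BCW}, so the counterexample to the latter announced by Alp\"oge
\cite{Al} rules it out for $n\geq3$. A non-surjective endomorphism of
$A_2$ is constructed in the preprint \cite{Pe}. All these algebras have
Gelfand--Kirillov dimension at least four. For $A_1$, which has
dimension two, a positive solution has been announced by Zheglov
\cite{Zh}, although the problem is still treated as open in
\cite{KF,Pe}.

The Jacobian conjecture in two variables has long been tested on
surfaces that resemble the plane. Following Miyanishi \cite{Mi}, one
asks whether their \'etale endomorphisms are proper. The closest
relatives of the plane are the \emph{pseudo-planes}: the smooth affine
surfaces with the rational homology of a point, negative Kodaira
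dimension and cyclic fundamental group. For them the question was
answered in \cite{DP}.
\begin{thm}[Dubouloz--Palka]
  \label{thm:DP}
  For $k\geq2$, the pseudo-plane $\{u(1+uy)=v^k\}$ has non-proper
  \'etale endomorphisms. They occur in families of arbitrarily large
  dimension, even modulo composition with automorphisms.
\end{thm}

The purpose of this paper is to answer the corresponding question for
Dixmier's problem. It is easy to lose the Dixmier property by changing
$A_1$ substantially. For instance, the substitution $x\mapsto x^2$
induces a non-surjective endomorphism of $A_1[x^{-1}]$, but this
algebra has non-scalar units and an outer derivation. (For the Poisson
version of the property see \cite{GZ,HN}.) We therefore restrict
attention to the following class.
\begin{definition}
  A \emph{pseudo-Weyl algebra} is a finitely generated, simple,
  noetherian subalgebra $\cB\subseteq A_1$ such that
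  \begin{enumerate}
  \item the division ring $\Frac\cB$ is isomorphic to $\Frac A_1$;
  \item $\cB$ has Gelfand--Kirillov dimension $2$ and global dimension
    $1$;
  \item $\HH^0(\cB)=\Cset$, and $\HH^i(\cB)=0$ for all $i>0$.
  \end{enumerate}
\end{definition}
\noindent Here $\HH^i$ denotes Hochschild cohomology. The Weyl algebra
satisfies these conditions \cite{MR,Sr}. In any pseudo-Weyl algebra
the units are scalars, the derivations are inner and the formal
deformations are trivial. The question is whether such an algebra must
have the Dixmier property.

Theorem \ref{thm:DP} does not answer it. The ring of differential
operators on a pseudo-plane has Gelfand--Kirillov dimension four. To
stay in dimension two one has to quantize the surface itself, and to
lift its endomorphisms by finite formulas rather than by formal series
in the deformation parameter.

For $k\geq2$, let $\cB_k\subset A_1$ be the subalgebra generated by
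\begin{equation}
  \label{eq:gens}
  u=x^k,\qquad v=x^{k+1}D+x,\qquad y=x^{-k}\big((x^kD+1)^k-1\big).
\end{equation}
We say that an embedding $\varphi\colon\Lambda'\to\Lambda$ of
noetherian domains has \emph{index} $n$ if $\Frac\Lambda$ has left and
right dimension $n$ over $\Frac\varphi(\Lambda')$. Two endomorphisms
$\varphi,\varphi'$ are \emph{equivalent} if
$\sigma\varphi=\varphi'\tau$ for some automorphisms $\sigma,\tau$. Our
main result is the following.
\begin{thm}
  \label{thm:main}
  The algebras $\cB_k$, $k\geq2$, are pairwise non-isomorphic
  pseudo-Weyl algebras, and none of them has the Dixmier property.
  More precisely:
  \begin{enumerate}
  \item[(a)] $\cB_k$ has a family of endomorphisms $\varphi_p$ of
    index $k$, parametrized by an infinite-dimensional vector space,
    such that each equivalence class contains $\varphi_p$ for at most
    $k-1$ values of $p$;
  \item[(b)] $\cB_k$ is not finitely generated as a left or as a right
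    module over $\varphi_p(\cB_k)$;
  \item[(c)] $\cB_2$ has an endomorphism of index $n$ for every
    $n\geq1$.
  \end{enumerate}
\end{thm}

The smallest example fits in two lines. The algebra $\cB_2$ is
generated by
\[
u=x^2,\qquad a=x^3D+\tfrac32x^2+x,\qquad L=x^2D^2+(2x+2)D+\tfrac14,
\]
and it has the non-surjective endomorphism
\begin{equation}
  \label{eq:example}
  u\mapsto16a^2,\qquad a\mapsto4a\,(2uL+6a-2u+1),\qquad
  L\mapsto\tfrac14L .
\end{equation}
Up to a constant, $L$ is the operator in Bochner's list \cite{Bo}
whose eigenfunctions are the Bessel polynomials.

\medskip
\noindent\textbf{Remark 1.}
No $\cB_k$ is isomorphic to $A_1$ (Proposition \ref{prop:noniso}), so
Theorem \ref{thm:main} does not decide Dixmier's original problem. It
shows that a positive solution cannot follow from the properties in
the definition above, nor from any further property that passes from
$A_1$ to all its subalgebras. The term pseudo-Weyl algebra, and the
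formulation of the question for this class, are ours; they are
modelled on the commutative question studied in \cite{Mi,DP}.
\medskip

The algebras $\cB_k$ are fixed rings of algebras of operators defined
by conditions at a single singular point. Put
\begin{equation}
  \label{eq:notation}
  \cD=A_1[x^{-1}],\qquad K=\Frac\cD,\qquad \partial=D+x^{-k},\qquad
  z=x^k\partial .
\end{equation}
For $c\in\Cset$ we have a copy of the Weyl algebra
\[
W_c=\Cset\langle x,D_c\rangle\subset\cD,\qquad
D_c=\partial-cx^{-k}=x^{-k}(z-c),
\]
and $W_1=A_1$. For a finite non-empty set $P\subset\Cset$, define
\begin{equation}
  \label{eq:AP}
  \cA_P=\bigcap_{c\in P}W_c .
\end{equation}
This is a quantization of the Danielewski surface
$x^ky=\prod_{c\in P}(z-c)$, and \eqref{eq:AP} imitates the usual
description of that surface as a union of planes \cite{Fi}. The group
$G$ of $k$-th roots of unity acts on $\cD$ and on $K$ by
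\begin{equation}
  \label{eq:action}
  g_\ve(x)=\ve x,\qquad g_\ve(\partial)=\ve^{-1}\partial,\qquad
  \ve\in G,
\end{equation}
and $g_\ve(W_c)=W_{\ve c}$. We shall see that $\cB_k$ is the ring of
invariants in $\cA_P$ for $P=G$. The endomorphisms in part (a) come
from the next result.
\begin{thm}
  \label{thm:embed}
  Let $f(s)=\alpha s^k+\beta$, where $\alpha\neq0$ and $k\geq2$. Let
  $P,Q\subset\Cset$ be finite non-empty sets such that
  \[
  0\notin P,\qquad f(P\cup\{0\})\subseteq Q .
  \]
  Then there is an isomorphism $\psi\colon K\to K^G$ with
  $\psi(\cA_Q)\subseteq\cA_P$. The resulting embedding
  $\cA_Q\to\cA_P$ has index $k$.
\end{thm}
\noindent In particular, $\cA_P$ fails to have the Dixmier property
whenever $P$ is the orbit $\{f(0),f(f(0)),\ldots\}$ of such a
polynomial, and this orbit is finite and avoids $0$. The choice
$f(s)=1+(\ve-1)s^k$, with $1\neq\ve\in G$, gives $P=\{1,\ve\}$, which
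corresponds to Danielewski's original surfaces.

\medskip
\noindent\textbf{Remark 2.}
Three ideas are taken from the commutative theory in \cite{DP}: to map
a pseudo-plane into its own universal cover, to deform the resulting
endomorphism by automorphisms of the cover, and to use Chebyshev
polynomials when $k=2$. The quantization is achieved by a Fourier
transform built on a first-order operator of the type introduced by
Kac and Schwarz \cite{KS}. For $k=2$ the underlying surface is the
Atiyah--Hitchin surface, whose quantization occurs in the theory of
Coulomb branches \cite{BFN}, and we claim no novelty for that algebra
as such.
\medskip

Section \ref{sect:glue} describes the algebras $\cA_P$. In Section
\ref{sect:fixed} we show that $\cB_k$ is a pseudo-Weyl algebra.
Theorems \ref{thm:embed} and \ref{thm:main} are proved in Sections
\ref{sect:embed} and \ref{sect:main}.

\section{INTERSECTIONS OF WEYL ALGEBRAS}
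\label{sect:glue}
Throughout this section $k\geq2$ and $P$ are fixed. We write
$\cA=\cA_P$, $d=|P|$, and
\[
b(s)=\prod_{c\in P}(s-c),\qquad b_c(s)=\frac{b(s)}{s-c},\qquad
y=x^{-k}b(z).
\]
Since $z=x^kD_c+c$ and $y=D_c\,b_c(z)$ for every $c\in P$, the
operators $x,z,y$ belong to $\cA$.

Let $R$ be the subalgebra generated by $x$ and $z$, and put
$h=x^{k-1}$. We have
\begin{equation}
  \label{eq:zx}
  z\,x^m=x^m(z+mh),\qquad m\in\Zset .
\end{equation}
Hence $x^mR=Rx^m$ is a two-sided ideal of $R$ for $m\geq0$.
\begin{lem}
  \label{lem:product}
  For all $\mu_1,\ldots,\mu_n\in\Cset$,
  \[
  (z+\mu_1h)\cdots(z+\mu_nh)\equiv z^n+(\mu_1+\cdots+\mu_n)\,h z^{n-1}
  \pmod{x^kR}.
  \]
\end{lem}
\begin{proof}
  Since $2k-2\geq k$, we have $h^2\in x^kR$. By \eqref{eq:zx},
  $[z,h]=(k-1)h^2$. Thus $z$ and $h$ commute in $R/x^kR$, and the
  square of $h$ vanishes there.
\end{proof}

\begin{prop}
  \label{prop:basis}
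  The operators $x^mz^ly^i$, with $m,i\geq0$ and $0\leq l<d$, form a
  basis of $\cA$.
\end{prop}
\begin{proof}
  The operator $z^ly^i$ has order $l+di$, and its leading coefficient
  is a power of $x$. These operators therefore form a basis of $\cD$
  as a left $\Cset[x^{\pm1}]$-module. We must show that the
  coefficients of an element of $\cA$ in this basis are polynomials.
  If they are not, multiplication on the left by a suitable positive
  power of $x$ produces an operator
  \[
  T=\sum_{l,i}p_{l,i}(x)\,z^ly^i\in\bigcap_{c\in P}xW_c,
  \]
  where the $p_{l,i}$ are polynomials that do not all vanish at $0$.

  Identify the right $W_c$-module $W_c/xW_c$ with $\Cset[D_c]$. Right
  multiplication by $x$ is differentiation with respect to $D_c$.
  Because $k\geq2$, right multiplication by $z-c=x^kD_c$ strictly
  lowers degrees. Consequently the class of $z^ly^i$ equals
  $c^l\,b'(c)^iD_c^i$ plus terms of lower degree. Let $i$ be the
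  largest index for which some $p_{l,i}(0)$ is non-zero. As the class
  of $T$ is zero, $\sum_lp_{l,i}(0)\,c^l=0$ for all $c\in P$. This is
  impossible for a non-zero polynomial of degree less than $d$.
\end{proof}
\noindent Let $\xi$ be the principal symbol of $\partial$. By
Proposition \ref{prop:basis}, the graded algebra of $\cA$ for the
filtration by order is
\begin{equation}
  \label{eq:gr}
  \gr\cA=\Cset\big[x,\;x^k\xi,\;x^{k(d-1)}\xi^d\big].
\end{equation}
In particular, $\cA$ is a noetherian domain generated by $x,z,y$.

\begin{prop}
  \label{prop:simple}
  The algebra $\cA$ is simple.
\end{prop}
\begin{proof}
  Let $I$ be a non-zero ideal. Repeated commutation with $x$ shows
  that $I\cap\Cset[x]\neq0$. This ideal of $\Cset[x]$ is stable under
  $\ad z=x^k\,d/dx$, so it is generated by a power $x^m$. Suppose that
  $m\geq1$. By \eqref{eq:zx} and Lemma \ref{lem:product},
  \[
  [y,x^m]=x^{m-k}\big(b(z+mh)-b(z)\big)\in m\,x^{m-1}b'(z)+x^mR .
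  \]
  Thus $x^{m-1}b'(z)\in I$. Also $x^{m-1}b(z)=x^{m-1+k}y\in I$. Since
  $b$ and $b'$ are coprime, $x^{m-1}\in I$, a contradiction. Hence
  $m=0$.
\end{proof}

We next show that $\cA$ behaves homologically like the ring of
functions on a union of open sets. The following criterion is
\cite[Theorem XI.2.1]{Ste}. An inclusion of rings $\cA\subseteq W$ is
a ring epimorphism making $W$ a flat left $\cA$-module, provided that
for each $q\in W$ there are finitely many $s_j\in\cA$ and $q_j\in W$
with
\begin{equation}
  \label{eq:criterion}
  qs_j\in\cA,\qquad \sum_js_jq_j=1 .
\end{equation}
\begin{prop}
  \label{prop:glue}
  \begin{enumerate}
  \item The natural map $\cD/\cA\to\bigoplus_{c\in P}\cD/W_c$ is an
    isomorphism of $\cA$-bimodules.
  \item The algebras $\cD$ and $W_c$, $c\in P$, are flat over $\cA$ on
    both sides.
  \item For $c,c'\in P$, multiplication identifies
    $W_c\otimes_\cA W_{c'}$ with $W_c$ if $c=c'$, and with $\cD$ if
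    $c\neq c'$.
  \end{enumerate}
\end{prop}
\begin{proof}
  For each $c$, grade $\cD$ by $\deg x=1$ and $\deg D_c=-1$. The
  component of degree $m$ is $x^m\Cset[xD_c]=\Cset[xD_c]x^m$. Let
  $V_c^m$ be the sum of the components of degree at least $m$. Then
  \[
  V_c^mV_c^n\subseteq V_c^{m+n},\qquad z-c\in V_c^1,\qquad
  V_c^m\subseteq x^mW_c\cap W_cx^m\quad(m\geq0).
  \]
  Let $q\in\cD$, and choose $m\geq1$ so that $q\in V_{c'}^{-m}$ for
  all $c'\in P$. Fix $c\in P$, and choose polynomials $r_1,r_2$ with
  \begin{equation}
    \label{eq:bezout}
    1=(z-c)^m\,r_1(z)+b_c(z)^m\,r_2(z).
  \end{equation}
  We have $q(z-c)^m\in W_c$, and $q\,b_c(z)^m\in W_{c'}$ for
  $c'\neq c$. Hence $q\,b_c(z)^mr_2(z)$ is congruent to $q$ modulo
  $W_c$, and to $0$ modulo every other $W_{c'}$. The map in (1) is
  therefore surjective. It is injective by \eqref{eq:AP}.

  Suppose now that $q\in W_c$. Then both $qx^m$ and $q\,b_c(z)^m$ lie
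  in $\cA$. Since $(z-c)^m\in x^mW_c$, equation \eqref{eq:bezout}
  gives \eqref{eq:criterion} with $s_1=x^m$ and $s_2=b_c(z)^m$. For
  $\cD$ the single element $s_1=x^m$ suffices. The same argument
  applies with left and right exchanged. This proves (2), and shows
  that $\cA\subseteq W_c$ is an epimorphism.

  It follows that $W_c\otimes_\cA M=M$ for every left $W_c$-module
  $M$, which gives (3) for $c=c'$. If $c\neq c'$, flatness shows that
  $W_c\otimes_\cA W_{c'}$ embeds in $W_c\otimes_\cA\cD=\cD$. The image
  contains $W_c+W_{c'}$, which equals $\cD$ by (1).
\end{proof}

\begin{prop}
  \label{prop:hereditary}
  The algebra $\cA$ has global dimension $1$.
\end{prop}
\begin{proof}
  Embed $\cD$ diagonally in $\cD^d$. By Proposition
  \ref{prop:glue}(1), the sequence of bimodules
  \[
  0\to\cA\to\bigoplus_{c\in P}W_c\to\cD^d/\cD\to0
  \]
  is exact. Its last term is flat, so every left $\cA$-module $M$ fits
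  in an exact sequence
  \[
  0\to M\to\bigoplus_{c\in P}W_c\otimes_\cA M\to
  (\cD\otimes_\cA M)^{d-1}\to0 .
  \]
  The rings $W_c$ and $\cD$ are hereditary and flat over $\cA$. Hence
  the last two terms have flat dimension at most $1$ over $\cA$, and
  so does $M$. As $\cA$ is a noetherian domain and not a division
  ring, its global dimension is $1$.
\end{proof}

\section{THE FIXED RING AND ITS COHOMOLOGY}
\label{sect:fixed}
In this section $P=G$, so that $b(s)=s^k-1$ and $G$ acts on $\cA$. The
operator $y$ is the one in \eqref{eq:gens}, and $v=xz$. Since
$g_\ve(x^mz^ly^i)=\ve^{m-l}x^mz^ly^i$, Proposition \ref{prop:basis}
shows that the operators $x^lz^ly^i$, with $0\leq l<k$, form a basis
of $\cA^G$ over $\Cset[u]$. They have the same principal symbols as
the operators $v^ly^i$. Therefore
\begin{equation}
  \label{eq:Bbasis}
  \cB_k=\cA^G=\bigoplus_{0\leq l<k,\ i\geq0}\Cset[u]\,v^ly^i .
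\end{equation}

To compute indices we use a standard observation. If a domain
$\Lambda$ is free of rank $n$ on both sides over a noetherian subring
$\Lambda_0$, then the inclusion has index $n$. Indeed, right
multiplication by a non-zero element of $\Lambda$ is injective, hence
bijective, on the $n$-dimensional space
$(\Frac\Lambda_0)\otimes_{\Lambda_0}\Lambda$, so this space is
$\Frac\Lambda$.
\begin{lem}
  \label{lem:index}
  The division ring $K^G$ is generated by $u$ and $v$, and has index
  $k$ in $K$. Moreover, $\Frac\cB_k=K^G\cong\Frac A_1$.
\end{lem}
\begin{proof}
  The algebra $\cD^G$ is generated by $u^{\pm1}$ and
  $x\partial=u^{-1}v$. The elements $1,x,\ldots,x^{k-1}$ form a left
  and right basis of $\cD$ over $\cD^G$, hence of $K$ over
  $\Frac\cD^G$. They belong to distinct characters of $G$, so
  $K^G=\Frac\cD^G=\Frac\cB_k$. Finally $[u^{-1},v]=k$, so $u^{-1}$ and
  $v$ generate a Weyl algebra.
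\end{proof}

We turn to Hochschild cohomology. Let $c,c'\in P$, and let $M$ be a
$(W_c,W_{c'})$-bimodule. Define operators on $M$ by
\[
Xq=xq,\qquad Yq=D_cq-qD_{c'},\qquad Sq=xq-qx,\qquad Uq=qD_{c'} .
\]
They satisfy $[Y,X]=[U,S]=1$, and $X,Y$ commute with $S,U$. Thus
\[
E:=W_c\otimes W_{c'}^{\mathrm{op}}
=\Cset\langle X,Y\rangle\otimes\Cset\langle S,U\rangle .
\]
Put $H=Y$ if $c=c'$, and $H=X^kY-(c'-c)$ if $c\neq c'$.
\begin{lem}
  \label{lem:koszul}
  The groups $\HH^i(\cA,M)$ are the cohomology groups of the Koszul
  complex $M\to M^2\to M$ of the commuting operators $S$ and $H$. In
  particular, they all vanish if $S$ or $H$ is bijective on $M$.
\end{lem}
\begin{proof}
  By Proposition \ref{prop:glue}(2),
  $\HH^i(\cA,M)=\Ext_E^i(W_c\otimes_\cA W_{c'},M)$. Let $N=\Cset[x]$
  if $c=c'$, and $N=\Cset[x^{\pm1}]$ otherwise. The subspace
  $N\subset\cD$ is annihilated by $S$. It is stable under
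  $\Lambda=\Cset\langle X,Y\rangle$, because
  \[
  Yx^m=m\,x^{m-1}+(c'-c)\,x^{m-k}.
  \]
  By Proposition \ref{prop:glue}(3),
  \[
  W_c\otimes_\cA W_{c'}=\bigoplus_{n\geq0}U^nN\cong
  N\otimes\big(\Cset\langle S,U\rangle/\Cset\langle S,U\rangle S\big).
  \]
  It suffices to show that $N\cong\Lambda/\Lambda H$, for then the
  tensor product of the two free resolutions of length one gives the
  stated complex.

  This is clear for $c=c'$. Let $c\neq c'$. The element $1\in N$ is
  annihilated by $H$. It generates $N$, since the lowest term of
  $Y^j1$ is $(c'-c)^jx^{-kj}$. The surjection $\Lambda/\Lambda H\to N$
  becomes an isomorphism when $X$ is inverted, so it remains to check
  that $X$ is injective on $\Lambda/\Lambda H$. Suppose that
  $X\lambda=\lambda'H$, with $\lambda,\lambda'\in\Lambda$. Right
  multiplication by $X^kY$ is locally nilpotent on $\Lambda/X\Lambda$,
  so right multiplication by $H$ is injective there. Hence
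  $\lambda'\in X\Lambda$, and $\lambda\in\Lambda H$.
\end{proof}

For $\ve\in G$ and an $\cA$-bimodule $M$, let $M_\ve$ denote $M$ with
the right action twisted by $g_\ve$.
\begin{prop}
  \label{prop:HHA}
  \begin{enumerate}
  \item If $\ve\neq1$, then $\HH^i(\cA,\cA_\ve)=0$ for all $i$.
  \item We have $\HH^0(\cA)=\Cset$, $\dim\HH^2(\cA)=k-1$, and
    $\HH^i(\cA)=0$ for all other $i$. Moreover, $\HH^2(\cA)^G=0$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Proposition \ref{prop:glue}(1) provides the exact sequence
  \begin{equation}
    \label{eq:ses}
    0\to\cA_\ve\to\cD_\ve\to\bigoplus_{c\in P}(\cD/W_c)_\ve\to0 .
  \end{equation}
  Let $\ve\neq1$. Regard $\cD_\ve$ as a $(W_1,W_1)$-bimodule. The
  operator $Sq=xq-\ve qx$ preserves the order of $q$ and multiplies
  its leading coefficient by $(1-\ve)x$, so it is bijective. Next,
  $(\cD/W_c)_\ve$ is a $(W_c,W_{c'})$-bimodule with
  $c'=\ve^{-1}c\neq c$, on which $X$ is locally nilpotent. Since
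  $(X^kY)^n\in\Cset\langle X,Y\rangle X^n$, the operator $X^kY$ is
  locally nilpotent as well, and $H$ is bijective. Assertion (1)
  follows from Lemma \ref{lem:koszul} and \eqref{eq:ses}.

  Now let $\ve=1$, and apply the lemma with $c=c'$. On $W_c$ and on
  $\cD$ the operator $S$ is surjective, with kernel $\Cset[x]$ and
  $\Cset[x^{\pm1}]$ respectively, and $H$ acts on these kernels as
  $d/dx$. Hence $\HH^i(\cA,W_c)$ is $\Cset$ for $i=0$ and zero
  otherwise, while $\HH^i(\cA,\cD)$ is $\Cset$ for $i=0,1$ and zero
  otherwise. It follows that $\HH^i(\cA,\cD/W_c)=0$ for $i\neq1$, and
  that $\HH^1(\cA,\cD)\to\HH^1(\cA,\cD/W_c)$ is bijective. The long
  exact sequence of \eqref{eq:ses} gives $\HH^0(\cA)=\Cset$, the
  stated vanishing, and a $G$-equivariant exact sequence
  \[
  0\to\HH^1(\cA,\cD)\to\bigoplus_{c\in P}\HH^1(\cA,\cD/W_c)\to
  \HH^2(\cA)\to0 .
  \]
  The group $G$ permutes the $k$ lines in the middle term simply
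  transitively, so the invariants of that term form a line. The first
  term is spanned by the class of the derivation $x\mapsto0$,
  $\partial\mapsto x^{-1}$; this class is non-zero because $x^{-1}$
  has no primitive in $\Cset[x^{\pm1}]$. The derivation commutes with
  $G$. Taking invariants, we obtain $\HH^2(\cA)^G=0$.
\end{proof}

We shall use three standard facts about a finite group $G$ acting on a
$\Cset$-algebra $\cA$, with skew group ring $\cA\rtimes G$. If $\cA$
is simple and no element $g\neq1$ acts by an inner automorphism, then
$\cA\rtimes G$ is simple and Morita equivalent to $\cA^G$
\cite[Chapter 2]{Mo}. The rings $\cA\rtimes G$ and $\cA$ have the same
global dimension \cite[\S7.5]{MR}. Finally \cite{St,AFLS},
\begin{equation}
  \label{eq:stefan}
  \HH^i(\cA\rtimes G)\cong\HH^i(\cA,\cA\rtimes G)^G .
\end{equation}
\begin{prop}
  \label{prop:pseudo}
  The algebra $\cB_k$ is a pseudo-Weyl algebra.
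\end{prop}
\begin{proof}
  By \eqref{eq:gr}, the algebra $\gr\cB_k=(\gr\cA)^G$ is finitely
  generated, so $\cB_k$ is noetherian. It lies in $A_1$ and contains
  the linearly independent monomials $u^iv^j$, so its
  Gelfand--Kirillov dimension is $2$. Its quotient ring is given by
  Lemma \ref{lem:index}.

  The units of $\cA\subseteq A_1$ are scalars, so $g_\ve$ is not inner
  for $\ve\neq1$. By Propositions \ref{prop:simple} and
  \ref{prop:hereditary} and the facts just recalled, $\cB_k$ is
  simple, has global dimension $1$, and is Morita equivalent to
  $\cA\rtimes G$. Hochschild cohomology is a Morita invariant, and
  $\cA\rtimes G=\bigoplus_\ve\cA_\ve$ as an $\cA$-bimodule. The
  remaining condition thus follows from \eqref{eq:stefan} and
  Proposition \ref{prop:HHA}.
\end{proof}

\begin{prop}
  \label{prop:noniso}
  For $T\in\cB_k$, the derivation $\ad T$ of $\cB_k$ is locally
  nilpotent if and only if $T\in\Cset[u]$. The algebras
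  $A_1,\cB_2,\cB_3,\ldots$ are pairwise non-isomorphic.
\end{prop}
\begin{proof}
  Commutation with an element of $\Cset[u]$ lowers the order.
  Conversely, let $T$ have order $j\geq1$, and let $x^m\xi^j$ be the
  monomial of highest degree in its principal symbol. By \eqref{eq:gr}
  with $d=k$, we have $m\geq j$. If $x^{m'}\xi^{j'}$ is the
  corresponding monomial for $T'$, put $\nu(T')=jm'-mj'$. Whenever
  $\nu(T')\neq0$, the commutator $[T,T']$ is non-zero, with monomial
  $x^{m+m'-1}\xi^{j+j'-1}$, and so
  \[
  \nu([T,T'])=\nu(T')+m-j\geq\nu(T').
  \]
  Since $\nu(u)=jk>0$, no power of $\ad T$ annihilates $u$.

  In $A_1$ the non-commuting elements $x$ and $D$ both act locally
  nilpotently, so $\cB_k\not\cong A_1$. Furthermore, the abstract
  algebra $\cB_k$ determines $u$ up to an affine substitution. It
  therefore determines the spaces $F_j=\ker(\ad u)^{j+1}$ of elements
  of order at most $j$. By \eqref{eq:Bbasis} and the relation
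  $[v,u]=ku^2$, the subalgebra generated by $F_1$ is
  $\bigoplus_{l\geq0}\Cset[u]v^l$. It contains $F_{k-1}$. It does not
  contain $y\in F_k$, whose leading coefficient $x^{k^2-k}$ is not
  divisible by the leading coefficient $x^{k^2+k}$ of $v^k$. Hence $k$
  is an invariant of $\cB_k$.
\end{proof}

\section{PROOF OF THEOREM \ref{thm:embed}}
\label{sect:embed}
For every constant $\lambda$, the operator $v+\lambda u$ has a scalar
commutator with $x^{-k}$. The proof depends on choosing $\lambda$ so
that the first correction to its $k$-th power cancels. Put
\begin{equation}
  \label{eq:a}
  a=x^{k+1}\partial+\frac{k+1}{2}\,x^k,\qquad t=a^kx^{-k}.
\end{equation}
Then $a\in R$ and $[x^{-k},a]=k$.
\begin{lem}
  \label{lem:KS}
  We have $t\in R$ and $t\equiv z^k\pmod{x^kR}$.
\end{lem}
\begin{proof}
  Put $\mu_j=\frac{k+1}{2}-j$. By \eqref{eq:zx}, $a=(z+\mu_1h)\,x$ and
  $x\,(z+\mu_jh)=(z+\mu_{j+1}h)\,x$. Therefore
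  \[
  t=(z+\mu_1h)(z+\mu_2h)\cdots(z+\mu_kh).
  \]
  Since $\mu_1+\cdots+\mu_k=0$, Lemma \ref{lem:product} applies.
\end{proof}

\begin{lem}
  \label{lem:regular}
  Let $r$ be a polynomial such that $r(c^k)=0$ for all $c\in P$. Then
  $x^{-k}r(t)\in\cA_P$.
\end{lem}
\begin{proof}
  The ideal $x^kR$ is two-sided, so Lemma \ref{lem:KS} gives
  $x^{-k}r(t)\in x^{-k}r(z^k)+R$. By hypothesis, $r(s^k)$ is divisible
  by $b(s)$. Hence $x^{-k}r(z^k)\in y\,\Cset[z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
  Choose $\kappa$ with $\kappa^{k-1}=k\alpha$. Since $[x^{-k},a]=k$,
  the formulas
  \begin{equation}
    \label{eq:psi}
    \psi(x)=\kappa a,\qquad \psi(D_\beta)=(k\kappa)^{-1}x^{-k}
  \end{equation}
  define a homomorphism $W_\beta\to K$. It is injective because
  $W_\beta$ is simple, and so it extends to $K=\Frac W_\beta$. Its
  image is the division ring generated by $u$ and $a$. By Lemma
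  \ref{lem:index}, this is $K^G$, which has index $k$ in $K$.

  By hypothesis, $\beta=f(0)\in Q$. Put
  $e(s)=\prod_{c\in Q\setminus\{\beta\}}(s-c)$. According to
  Proposition \ref{prop:basis}, the algebra $\cA_Q$ is generated by
  $x$, $z=x^kD_\beta+\beta$ and $D_\beta\,e(z)$. Their images are
  \[
  \kappa a,\qquad \alpha t+\beta,\qquad
  (k\kappa)^{-1}x^{-k}\,e(\alpha t+\beta).
  \]
  The first two lie in $R\subseteq\cA_P$. If $c\in P$, then $c\neq0$,
  so $f(c)\in Q\setminus\{\beta\}$ and $e(\alpha c^k+\beta)=0$. The
  third image therefore lies in $\cA_P$ by Lemma \ref{lem:regular}.
\end{proof}

\section{PROOF OF THEOREM \ref{thm:main}}
\label{sect:main}
By Propositions \ref{prop:pseudo} and \ref{prop:noniso}, the $\cB_k$
are pairwise non-isomorphic pseudo-Weyl algebras. It remains to prove
(a), (b) and (c). We use the notation of Section \ref{sect:fixed}, and
write $\cB=\cB_k$.

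Choose $\beta\in G$ with $\beta\neq1$, and apply Theorem
\ref{thm:embed} to $P=Q=G$ and $f(s)=(1-\beta)s^k+\beta$. We obtain an
isomorphism $\psi\colon K\to K^G$ with
\begin{equation}
  \label{eq:chain}
  \psi(\cB)\subsetneq\psi(\cA)\subseteq\cA\cap K^G=\cB .
\end{equation}
This already shows that $\cB$ does not have the Dixmier property. For
$k=2$, the restriction of $\psi$ to $\cB$ is \eqref{eq:example}.

For $p\in\Cset[x]$, let $\theta_p$ be the automorphism of $K$ given by
$x\mapsto x$ and $\partial\mapsto\partial+p$. It preserves every
$W_c$, and hence $\cA$. We let $p$ range over the span $V$ of the
monomials $x^j$, $j\geq0$, with $j\not\equiv-1\pmod k$, and define
\[
\varphi_p=\psi\circ\theta_p|_{\cB}\colon\cB\to\cB .
\]
The isomorphism $\psi\theta_p\colon K\to\Frac\cB$ carries $K^G$ onto
$\Frac\varphi_p(\cB)$, so $\varphi_p$ has index $k$. Moreover, the
subalgebra $\varphi_p(\cB)$ determines $p$. Indeed, if
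$\varphi_{p_1}(\cB)=\varphi_{p_2}(\cB)$, then $\theta_{p_1-p_2}$
preserves $\cB$. Applying it to $v$, we find that
$x^{k+1}(p_1-p_2)\in\Cset[x^k]$, which for $p_1,p_2\in V$ forces
$p_1=p_2$.

Let $\sigma$ be an automorphism of $\cB$. By Proposition
\ref{prop:noniso} and its proof, $\sigma(u)=\gamma u+\gamma'$ with
$\gamma\neq0$, and $\sigma$ preserves
$F_1=\Cset[u]\oplus\Cset[u]\,a$. The relation $[a,u]=ku^2$ then shows
that $\gamma'=0$ and
\[
\sigma(u)=\gamma u,\qquad \sigma(a)=\gamma a+q(u)
\]
for some polynomial $q$. Fix $p'\in V$, and suppose that
$\sigma\varphi_p=\varphi_{p'}\tau$. Since
$\varphi_p(u)=\varphi_{p'}(u)=\kappa^ka^k$, and $\tau(u)$ is a
multiple of $u$, the operator $(\gamma a+q(u))^k$ is a scalar multiple
of $a^k$. Comparing the terms of orders $k$ and $k-1$, we get $q=0$.
As $u$ and $a$ generate $\Frac\cB$, the automorphism $\sigma$ is
determined by $\gamma$, and it fixes $x\partial$. Now
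$z^k\in u^{k-1}\Cset[x\partial]$, so
\[
\sigma(y)=\gamma^{-1}u^{-1}(\gamma^{k-1}z^k-1)
=\gamma^{k-2}y+\gamma^{-1}(\gamma^{k-1}-1)\,u^{-1}.
\]
Since $u^{-1}\notin\cB$, we must have $\gamma^{k-1}=1$. There are thus
at most $k-1$ possibilities for $\sigma$. Each of them determines
$\varphi_p(\cB)=\sigma^{-1}\varphi_{p'}(\cB)$, and therefore $p$. This
proves (a).

For (b), put $\cA'=\psi(\cA)$. Then
$\varphi_p(\cB)\subseteq\cA'\subseteq\cB\subseteq\Frac\cA'$. Suppose
that $\cB$ is finitely generated as a left $\varphi_p(\cB)$-module.
Then it is finitely generated over $\cA'$, and a common right
denominator of the generators is a non-zero element of the two-sided
ideal $\{s\in\cA':\cB s\subseteq\cA'\}$. Since $\cA'$ is simple,
$\cB=\cA'\cong\cA$. This is impossible, because $\HH^2(\cB)=0$ while
$\dim\HH^2(\cA)=k-1$. The argument for right modules is symmetric.

Finally, let $k=2$, and put
\[
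\zeta=z+\tfrac32x,\qquad \delta=x^{-1}.
\]
Then $[\delta,\zeta]=1$, and $\delta,\zeta$ generate $K$, so we may
regard $\delta$ as $d/d\zeta$. Using
$\zeta^2=z^2+3xz+\frac{15}{4}x^2$ and $\zeta\delta=\delta z+\frac12$,
we find
\begin{align*}
  (\zeta^2-1)\delta^2+\zeta\delta
  &=\delta^2(\zeta^2-1)-3\zeta\delta-2\\
  &=\big(y+3\delta z+\tfrac{15}{4}\big)-3\big(\delta z+\tfrac12\big)-2
  =y+\tfrac14=L .
\end{align*}
Thus $L$ is the Chebyshev operator in the variable $\zeta$, and $\cA$
is generated by $x=\delta^{-1}$, $\zeta$ and $L$. Let $T_n$ be the
Chebyshev polynomial, $T_n(\cos\omega)=\cos n\omega$. The change of
variable
\[
\chi_n(\zeta)=T_n(\zeta),\qquad \chi_n(\delta)=T_n'(\zeta)^{-1}\delta
\]
defines an endomorphism of $K$. It has index $n$, since
$\Cset(\zeta)\langle\delta\rangle$ is free on both sides over
$\Cset(T_n)\langle\chi_n(\delta)\rangle$, with basis
$1,\zeta,\ldots,\zeta^{n-1}$. With $\zeta=\cos\omega$ we have
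$L=-d^2/d\omega^2$, and $\chi_n$ is the substitution
$\omega\mapsto n\omega$. Consequently
\[
\chi_n(x)=x\,T_n'(\zeta),\qquad \chi_n(\zeta)=T_n(\zeta),\qquad
\chi_n(L)=n^{-2}L,
\]
and so $\chi_n(\cA)\subseteq\cA$. The involution $g_{-1}$ changes the
signs of $x$ and $\zeta$. It commutes with $\chi_n$ when $n$ is odd,
and fixes the image of $\chi_n$ pointwise when $n$ is even. In both
cases $\chi_n(\cB_2)\subseteq\cB_2$. The division ring $\chi_n(K^G)$
has index $2n$ in $K$, hence index $n$ in $K^G=\Frac\cB_2$. This
proves (c), and completes the proof of Theorem \ref{thm:main}.

\end{document}
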